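\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\title[Weinstock's inequality for the $p-$Laplacian]{Weinstock's inequality for the $p-$Laplacian in simply connected planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the first nonzero eigenvalue $\sigma_p(\Omega)$ of the Steklov problem
$$
\begin{cases}
\Delta_p u=0 &\text{ in } \Omega,\\
|\nabla u|^{p-2}\partial_\nu u=\sigma|u|^{p-2}u &\text{ on } \partial\Omega,
\end{cases}
$$
where $\Omega$ is a bounded simply connected Lipschitz domain in the plane.

For $5/3\le p<2$ we prove that the disc is the only maximizer of $\sigma_p$ among all such domains with a given perimeter. This extends Weinstock's theorem, which is the case $p=2$. We also prove that the spectral deficit controls the isoperimetric deficit, a property that is known to fail for $p=2$. For $1<p<5/3$ we obtain an explicit bound, but not the sharp one.
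\end{abstract}

\maketitle

\section{Introduction}

The first isoperimetric inequality for Steklov eigenvalues is due to Weinstock \cite{We}. He proved in 1954 that, among simply connected planar domains with a given perimeter, the disc maximizes the first nonzero eigenvalue of
$$
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial\Omega.
$$
The result is false for annuli with a small hole, see the survey \cite{GP}. In higher dimensions the ball is the maximizer under a volume constraint \cite{Br}, and also under a perimeter constraint in the class of convex sets \cite{BFNT}. Weinstock's inequality is not stable: Bucur and Nahon \cite{BN} found simply connected domains that stay far from every disc and for which equality almost holds.

Much less is known for the $p-$Laplacian, $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Provenzano \cite{Pr} proved that in $\mathbb{R}^N$ the perimeter bounds the variational Steklov eigenvalues when $p\le N$, and that it does not when $p>N$. For convex domains and $p\le N$, an explicit bound for the first nonzero eigenvalue was obtained recently by L.~Wang and T.~Wang \cite{WW}. Inequalities of Brock--Weinstock type for the orthotropic $p-$Laplacian appear in \cite{BF,AP}. As pointed out in \cite{AP}, their sharpness depends on the eigenvalue of the model domain, which is not known. For the limit case $p=\infty$ we refer to \cite{GMPR}. To our knowledge, whether the disc is the maximizer among simply connected planar domains has remained open for every $1<p<2$.

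Our aim is to answer this question for $5/3\le p<2$. We deal with the problem
\begin{equation}\label{eq:EP}
\begin{cases}
\Delta_p u=0 &\text{ in } \Omega,\\
|\nabla u|^{p-2}\partial_\nu u=\sigma|u|^{p-2}u &\text{ on } \partial\Omega,
\end{cases}
\end{equation}
in a bounded simply connected Lipschitz domain $\Omega\subset\mathbb{R}^2$, with area $|\Omega|$ and perimeter $P(\Omega)$. We say that $\sigma$ is an eigenvalue if some $u\in W^{1,p}(\Omega)\setminus\{0\}$ satisfies
\begin{equation}\label{eq:weak}
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=\sigma\int_{\partial\Omega}|u|^{p-2}u\,\varphi\,ds\qquad\forall\varphi\in W^{1,p}(\Omega).
\end{equation}
The first nonzero eigenvalue is
\begin{equation}\label{eq:sigma}
\sigma_p(\Omega)\coloneqq\min_u\frac{\displaystyle\int_\Omega|\nabla u|^p\,dx}{\displaystyle\min_{c\in\mathbb{R}}\int_{\partial\Omega}|u-c|^p\,ds},
\end{equation}
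where $u$ ranges over the functions in $W^{1,p}(\Omega)$ with nonconstant trace. The product $\sigma_p(\Omega)P(\Omega)^{p-1}$ is invariant under dilations. We write $D$ for the unit disc and
$$
\delta(\Omega)\coloneqq1-\frac{4\pi|\Omega|}{P(\Omega)^2}\in[0,1)
$$
for the isoperimetric deficit, which vanishes only for discs.

\begin{theorem}\label{teo.1}
Let $5/3\le p<2$. For every bounded simply connected Lipschitz domain $\Omega\subset\mathbb{R}^2$,
\begin{equation}\label{eq:main}
\sigma_p(\Omega)P(\Omega)^{p-1}\le\left(1-\frac{2-p}{400}\,\delta(\Omega)\right)\sigma_p(D)P(D)^{p-1}.
\end{equation}
In particular, among these domains the disc is the only maximizer of $\sigma_p$ with a given perimeter.
\end{theorem}

No convexity, symmetry or closeness to the disc is assumed. As a consequence we get the analogue of Brock's inequality in this class, and a geometric form of stability.

\begin{corollary}\label{cor.1}
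Let $p$ and $\Omega$ be as in Theorem \ref{teo.1}. Then
$$
\sigma_p(\Omega)|\Omega|^{\frac{p-1}{2}}\le\sigma_p(D)|D|^{\frac{p-1}{2}},
$$
with equality only for discs. Moreover, if $P(\Omega)=2\pi$ and $r_\Omega$, $R_\Omega$ are the inradius and the circumradius of $\Omega$, then
$$
(R_\Omega-r_\Omega)^2\le\frac{1600}{2-p}\left(1-\frac{\sigma_p(\Omega)}{\sigma_p(D)}\right).
$$
\end{corollary}

By \cite{BN}, the constant in the last estimate cannot be replaced by one that also works for $p=2$.

For the remaining exponents we prove a weaker statement.

\begin{theorem}\label{teo.2}
Let $1<p<2$ and $q=p/(p-1)$. For every bounded simply connected Lipschitz domain $\Omega\subset\mathbb{R}^2$,
$$
\sigma_p(\Omega)P(\Omega)^{p-1}\le\left(2\int_0^{2\pi}|\cos\theta|^q\,d\theta\right)^{p-1}.
$$
\end{theorem}

Let us describe the proof of Theorem \ref{teo.1}. Following Szeg\H{o} \cite{Sz} and Weinstock, we transplant the eigenfunctions of the disc to $\Omega$ by a conformal map. This turns arclength into a density $\rho$ on the unit circle, and a M\"obius transformation removes the first Fourier mode of $\rho$. When $p=2$ the eigenfunctions contain only this mode, so all the transplanted functions are orthogonal to constants. When $p\ne2$ the eigenfunctions of the disc are not explicit, and orthogonality in every direction amounts to infinitely many conditions on $\rho$.

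We do not try to meet these conditions. Instead we subtract a constant from each test function, which causes a loss that is quadratic in the Fourier coefficients of $\rho$. On the other hand, for $p<2$ the energy is not conformally invariant, and this produces a gain that is quadratic in the same coefficients. Explicit a priori estimates for an eigenfunction of the disc show that, on average over rotations, the gain is larger than the loss.

\begin{remark}\label{rem.range}
We expect the disc to be the maximizer for all $1<p<2$, but we do not prove this for $p<5/3$. The number $5/3$ comes from the constants in Section \ref{sec.disc} and is not optimal for the method. However, the loss in Lemma \ref{lem.const} is of order $1/(p-1)$, so exponents close to $1$ seem to need other test functions.
\end{remark}

\section{Some preliminary results}\label{sec.prelim}

Throughout the paper $1<p<2$, and
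$$
\alpha\coloneqq2-p,\qquad q\coloneqq\frac{p}{p-1}.
$$
We identify $\mathbb{R}^2$ with $\mathbb{C}$. For a function $\phi$ on the unit circle we put
$$
\mean{\phi}\coloneqq\frac1{2\pi}\int_0^{2\pi}\phi\,d\theta,\qquad \widehat\phi_l\coloneqq\mean{\phi\,e^{-il\theta}}.
$$

\subsection{Eigenfunctions}
The minimum in \eqref{eq:sigma} is attained, by the Poincar\'e inequality and the compactness of the trace. Let $u$ be a minimizer for which the optimal constant is $c=0$. If $c_t$ is the optimal constant for $u+t\varphi$, then $c_t\to0$ as $t\to0$, and by convexity
\begin{align*}
\int_{\partial\Omega}|u+t\varphi-c_t|^p\,ds&\ge\int_{\partial\Omega}|u-c_t|^p\,ds+pt\int_{\partial\Omega}|u-c_t|^{p-2}(u-c_t)\varphi\,ds\\
&\ge\int_{\partial\Omega}|u|^p\,ds+pt\int_{\partial\Omega}|u|^{p-2}u\,\varphi\,ds+o(t).
\end{align*}
Hence $u$ satisfies \eqref{eq:weak} with $\sigma=\sigma_p(\Omega)$. Conversely, the choices $\varphi=1$ and $\varphi=u$ in \eqref{eq:weak} show that no nonzero eigenvalue is smaller than $\sigma_p(\Omega)$.

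We use two standard facts. First, when $\Omega=D$ every solution of \eqref{eq:weak} is bounded \cite{MW}, and then belongs to $C^1(\overline D)$ by \cite[Theorem 2]{Li}. Second, if two $p-$harmonic functions are continuous on the closure of a bounded domain and ordered on its boundary, then they are ordered in the domain, see \cite{Lin}.

\subsection{Subtracting a constant}
The next lemma is a form of the uniform convexity of $L^p$, compare with \cite{BCL}.

\begin{lemma}\label{lem.const}
Let $\nu$ be a probability measure and let $\phi$ be a measurable function with $|\phi|\le M$. If $b=\int|\phi|^{p-2}\phi\,d\nu$, then
$$
\min_{c\in\mathbb{R}}\int|\phi-c|^p\,d\nu\ge\int|\phi|^p\,d\nu-\frac{p}{2(p-1)}\,M^{\alpha}\,b^2.
$$
\end{lemma}

\begin{proof}
The function $\Phi(c)=\int|\phi-c|^p\,d\nu$ is convex and $C^1$, and $\Phi'(0)=-pb$. We may assume that $b>0$. Then the minimum is attained at some $c_*>0$, and $\Phi\le\Phi(0)\le M^p$ in $[0,c_*]$. For $0\le c\le c_*$, Tonelli's theorem and Jensen's inequality give
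\begin{align*}
\Phi'(c)-\Phi'(0)&=p(p-1)\int_0^c\int|\phi-t|^{-\alpha}\,d\nu\,dt\\
&\ge p(p-1)\int_0^c\Phi(t)^{-\alpha/p}\,dt\ge p(p-1)M^{-\alpha}c.
\end{align*}
Therefore $\Phi(c_*)\ge\Phi(0)-pb\,c_*+\frac12p(p-1)M^{-\alpha}c_*^2$. We conclude by minimizing the right hand side with respect to $c_*$.
\end{proof}

\subsection{Densities on the circle}
The gain comes from the following refinement of Jensen's inequality, in the spirit of Pinsker's inequality. Its constant is optimal, as one sees by taking $\rho=1+\varepsilon\cos l\theta$ and letting $\varepsilon\to0$.

\begin{lemma}\label{lem.gain}
Let $0<\alpha\le1/2$ and let $\rho\ge0$ satisfy $\mean{\rho}=1$. Then
$$
\mean{\rho^\alpha}\le1-\alpha(1-\alpha)|\widehat\rho_l|^2\qquad\text{for every } l\ne0.
$$
\end{lemma}

\begin{proof}
Set
$$
y=|\widehat\rho_l|^2\le1,\qquad \zeta=(1-\alpha)\overline{\widehat\rho_l},\qquad t=|\zeta|^2=(1-\alpha)^2y<1,\qquad \gamma=\frac{\alpha}{1-\alpha}\le1,
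$$
and $w(\theta)=|1-\zeta e^{-il\theta}|^2$. Then
$$
\mean{\rho w}=1+t-2(1-\alpha)y=1-(1-\alpha^2)y\le1-t.
$$
Let $(\gamma)_n=\gamma(\gamma+1)\cdots(\gamma+n-1)$. By the binomial series, Parseval's identity and the inequality $(\gamma+k)^2\le(1+k)(\gamma^2+k)$, valid for $k\ge0$,
$$
\mean{w^{-\gamma}}=\sum_{n\ge0}\left(\frac{(\gamma)_n}{n!}\right)^2t^n\le\sum_{n\ge0}\frac{(\gamma^2)_n}{n!}\,t^n=(1-t)^{-\gamma^2}.
$$
H\"older's inequality gives $\mean{\rho^\alpha}\le\mean{\rho w}^\alpha\mean{w^{-\gamma}}^{1-\alpha}$. Since $\gamma\le1$, we obtain
\begin{align*}
\mean{\rho^\alpha}^{1/\alpha}&\le\mean{\rho w}(1-t)^{-\gamma}\le\mean{\rho w}\left(1+\frac{\gamma t}{1-t}\right)\le\mean{\rho w}+\gamma t\\
&=1-(1-\alpha^2)y+\alpha(1-\alpha)y=1-(1-\alpha)y.
\end{align*}
Finally, $(1-(1-\alpha)y)^\alpha\le1-\alpha(1-\alpha)y$.
\end{proof}

\subsection{Conformal maps}\label{sub.conf}
Assume that $P(\Omega)=2\pi$ and let $f\colon D\to\Omega$ be a conformal bijection. Since $\partial\Omega$ is a rectifiable Jordan curve, $f$ extends to a homeomorphism of the closures, $f'$ belongs to the Hardy space $H^1$, and arclength on $\partial\Omega$ corresponds to $\rho\,d\theta$, where $\rho(\theta)=|f'(e^{i\theta})|$. See \cite[Chapter 3]{Du}.

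Every probability measure without atoms on the circle can be moved by a M\"obius automorphism of $D$ to a measure with barycenter $0$, see \cite{He,DE}. So we can choose $f$ in such a way that
\begin{equation}\label{eq:center}
\mean{\rho}=1,\qquad\widehat\rho_{1}=\widehat\rho_{-1}=0.
\end{equation}

\begin{lemma}\label{lem.conf}
Let $S=\mean{\rho^\alpha}$ and $S_0=|f'(0)|^\alpha$. Then $S_0\le S\le1$,
\begin{equation}\label{eq:means}
\mean{|f'(re^{i\theta})|^\alpha}\le S-(1-r^2)(S-S_0)\qquad\text{for } 0\le r<1,
\end{equation}
and
\begin{equation}\label{eq:S0}
1-S_0\ge\frac\alpha2\,\delta(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Jensen's inequality gives $S\le1$. As $f'$ has no zeros, there is a holomorphic function $F=(f')^{\alpha/2}=\sum F_nz^n$, and $F\in H^{2/\alpha}\subset H^2$. We have $S=\sum|F_n|^2$ and $S_0=|F_0|^2$. The left hand side of \eqref{eq:means} equals $\sum|F_n|^2r^{2n}$, which is at most $S_0+r^2(S-S_0)$.

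Next, $|\Omega|=\int_D|f'|^2\,dx\ge\pi|f'(0)|^2$ and $|\Omega|/\pi=1-\delta(\Omega)$. Hence
$$
S_0\le(1-\delta(\Omega))^{\alpha/2}\le1-\frac\alpha2\,\delta(\Omega).\qedhere
$$
\end{proof}

If $v\in C^1(\overline D)$, then $u=v\circ f^{-1}$ is continuous in $\overline\Omega$ and belongs to $W^{1,p}(\Omega)$, with
$$
\int_\Omega|\nabla u|^p\,dx=\int_D|\nabla v|^p|f'|^\alpha\,dx.
$$
Thus \eqref{eq:sigma} gives
\begin{equation}\label{eq:test}
2\pi\,\sigma_p(\Omega)\min_{c\in\mathbb{R}}\mean{|v-c|^p\rho}\le\int_D|\nabla v|^p|f'|^\alpha\,dx\qquad\forall v\in C^1(\overline D).
\end{equation}

\section{The problem in the disc}\label{sec.disc}

In this section we write $\sigma=\sigma_p(D)$ and $\kappa=\mean{|\cos\theta|^p}^{1/p}$. Using $x_1$ as a test function and $|\cos\theta|^p\ge\cos^2\theta$, we find
\begin{equation}\label{eq:linear}
2\sigma\le\kappa^{-p}\le2.
\end{equation}

\subsection{An odd eigenfunction}
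We begin with a cut and paste argument. For related arguments based on reflections see \cite{Ma}.

\begin{lemma}\label{lem.odd}
There is an eigenfunction $U$ corresponding to $\sigma$ with $U(-x)=-U(x)$.
\end{lemma}

\begin{proof}
Let $u$ be a minimizer of \eqref{eq:sigma} in $D$. It is $p-$harmonic and belongs to $C^1(\overline D)$. Adding a constant, we may assume that $u(0)=0$. Let $v(x)=-u(-x)$ and $w=u-v$. Then $w$ is even and $w(0)=0$.

We claim that no connected component $O$ of $\{x\in D\colon w(x)\ne0\}$ satisfies $O=-O$. Suppose that one does, and that, say, $w>0$ in $O$. Join a point $x\in O$ to $-x$ by a path $\Gamma$ in $O$. The closed curve $\Gamma\cup(-\Gamma)$ lies in $O$ and has odd winding number about the origin. Therefore the origin belongs to a bounded component $G$ of the complement of this curve, and $\overline G\subset D$. On $\partial G$ we have $u\ge v+\varepsilon$ for some $\varepsilon>0$. By the comparison principle $w(0)\ge\varepsilon$, a contradiction.

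So the components come in pairs $\{O,-O\}$. Choose one component from each pair and let $E$ be their union. Define
$$
u_1=v+w\chi_E,\qquad u_2=v+w\chi_{-E}.
$$
Since $w=0$ on $D\cap\partial E$, both functions are Lipschitz in $D$. They are odd: $u_1$ equals $u$ in $E$, $v$ in $-E$, and the common value of $u$ and $v$ elsewhere, and similarly for $u_2$. The unordered pair $\{u_1,u_2\}$ coincides with $\{u,v\}$ at every point, and the same holds for the gradients almost everywhere. Consequently,
\begin{align*}
\sum_{i=1}^2\int_D|\nabla u_i|^p\,dx&=2\int_D|\nabla u|^p\,dx=2\sigma\min_c\int_{\partial D}|u-c|^p\,ds\\
&\le2\sigma\int_{\partial D}|u|^p\,ds=\sigma\sum_{i=1}^2\int_{\partial D}|u_i|^p\,ds.
\end{align*}
For an odd function the optimal constant in \eqref{eq:sigma} is $0$, so
$$
\int_D|\nabla u_i|^p\,dx\ge\sigma\int_{\partial D}|u_i|^p\,ds,\qquad i=1,2.
$$
Hence equality holds for both. At least one of them has nonzero trace, and it is the required eigenfunction.
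\end{proof}

From now on $U$ denotes this eigenfunction, normalized by $\mean{|U|^p}=1$ on $\partial D$. Then $\int_D|\nabla U|^p\,dx=2\pi\sigma$, so that
$$
g(r)\coloneqq\frac r\sigma\mean{|\nabla U(re^{i\theta})|^p}
$$
is a probability density in $(0,1)$. We also put
$$
M\coloneqq\max_{\partial D}U=\max_{\partial D}|U|\ge1,\qquad\tau\coloneqq\int_0^1(1-r^2)g(r)\,dr.
$$

\subsection{A pointwise bound}

\begin{lemma}\label{lem.sup}
If $5/3\le p<2$, then $M^\alpha\le1.481$ and $\tau\ge0.006$.
\end{lemma}

\begin{proof}
For $0<r<1$ let
$$
\mu(r)=\max_{|x|=r}U(x)\ge0,\qquad\ell(r)=\int_r^1t^{1-q}\,dt.
$$
Fix $r$ and consider in the annulus $A=\{r<|x|<1\}$ the function
$$
W(x)=\mu(r)+M\int_r^{|x|}t^{1-q}\,dt.
$$
The field $|\nabla W|^{p-2}\nabla W=M^{p-1}x/|x|^2$ is divergence free. The function $\varphi=(U-W)_+$ vanishes on $\{|x|=r\}$, and we extend it by zero to $\{|x|<r\}$. By \eqref{eq:weak}, and since $\sigma\le1$ by \eqref{eq:linear},
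$$
\int_A\left(|\nabla U|^{p-2}\nabla U-|\nabla W|^{p-2}\nabla W\right)\cdot\nabla\varphi\,dx=\int_{\partial D}\left(\sigma|U|^{p-2}U-M^{p-1}\right)\varphi\,ds\le0.
$$
By strict monotonicity $\varphi\equiv0$. Evaluating at a point of $\partial D$ where $U=M$, we obtain
$$
\mu(r)\ge M(1-\ell(r))_+.
$$

On the circle of radius $r$ the odd function $U$ takes the values $\mu(r)$ and $-\mu(r)$. Its total variation there is at least $4\mu(r)$, and hence $\mean{|\partial_\theta U(re^{i\theta})|^p}\ge(2\mu(r)/\pi)^p$. Using again that $\sigma\le1$, we get
\begin{equation}\label{eq:g}
g(r)\ge\left(\frac{2M}{\pi}\right)^p(1-\ell(r))_+^p\,r^{1-p}.
\end{equation}

We integrate \eqref{eq:g} using $\ell$ as the variable. Since $q>2$ we have $\ell(r)\ge\log(1/r)$, that is, $r\ge e^{-\ell}$. Moreover, $r^{1-p}\,dr=-r^{q-p}\,d\ell$. Therefore
$$
1\ge\left(\frac{2M}{\pi}\right)^p\int_0^1(1-\ell)^pe^{-(q-p)\ell}\,d\ell\ge\left(\frac{2M}{\pi}\right)^p\frac{1}{p+1}\exp\left(-\frac{q-p}{p+2}\right).
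$$
The last step is Jensen's inequality for the probability density $(p+1)(1-\ell)^p$, whose mean is $1/(p+2)$. Thus
$$
\log M\le\log\frac\pi2+\frac{\log(p+1)}{p}+\frac{q-p}{p(p+2)}.
$$
The right hand side is decreasing for $p\in(1,2]$. At $p=5/3$ it equals
$$
\log\frac\pi2+\frac35\log\frac83+\frac3{22}<1.177.
$$
As $\alpha\le1/3$, we conclude that $M^\alpha\le e^{1.177/3}<1.481$.

Finally, for $3/4\le r\le7/8$ we have $\ell(r)\le\frac14(4/3)^{3/2}<0.39$, because $q\le5/2$. From \eqref{eq:g} and $M\ge1$ we get $g(r)\ge(1.22/\pi)^2>0.15$ in this interval. Hence
$$
\tau\ge0.15\int_{3/4}^{7/8}(1-r^2)\,dr>0.15\cdot0.042>0.006.\qedhere
$$
\end{proof}

\subsection{The Fourier coefficients of the flux}
Let
$$
\psi(\theta)\coloneqq|U(e^{i\theta})|^{p-2}U(e^{i\theta}),\qquad d\coloneqq\sum_{|l|\ge3}|\widehat\psi_l|^2.
$$
Since $U$ is odd, $\widehat\psi_l=0$ for every even $l$. For $p=2$ one has $d=0$, and our next goal is to show that $d$ is at most of order $\alpha$. We need an estimate for the norms
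$$
\|h\|_s\coloneqq\left(\frac1\pi\int_D|h|^s\,dx\right)^{1/s}
$$
of an even holomorphic function. It is obtained by adding weights to Carleman's proof of the isoperimetric inequality \cite{Ca}.

\begin{lemma}\label{lem.carleman}
Let $h(z)=\sum_{k\ge0}h_kz^{2k}$ with $T=\sum_{k\ge1}|h_k|^2<\infty$. If $2\le q\le5/2$, then
$$
\|h\|_q^2\le|h_0|^2+0.483\,T.
$$
\end{lemma}

\begin{proof}
First,
$$
\|h\|_2^2=\sum_{k\ge0}\frac{|h_k|^2}{2k+1}\le|h_0|^2+\frac T3.
$$
Now let $\omega_0=1$ and $\omega_k=1/\sqrt2$ for $k\ge1$. The sum $\sum_{k=0}^n(\omega_k\omega_{n-k})^{-1}$ equals $1$ if $n=0$ and $2\sqrt2+2(n-1)$ if $n\ge1$. In both cases it is at most $2n+1$. By the Cauchy--Schwarz inequality,
$$
\|h\|_4^4=\sum_{n\ge0}\frac1{2n+1}\Big|\sum_{k=0}^nh_kh_{n-k}\Big|^2\le\sum_{n\ge0}\sum_{k=0}^n\omega_k\omega_{n-k}|h_k|^2|h_{n-k}|^2=\Big(|h_0|^2+\frac T{\sqrt2}\Big)^2.
$$
Since $\frac25=\frac35\cdot\frac12+\frac25\cdot\frac14$, H\"older's inequality and the arithmetic-geometric mean inequality give
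$$
\|h\|_q^2\le\|h\|_{5/2}^2\le\frac35\|h\|_2^2+\frac25\|h\|_4^2\le|h_0|^2+\frac{1+\sqrt2}{5}\,T,
$$
and $(1+\sqrt2)/5<0.483$.
\end{proof}

\begin{lemma}\label{lem.fourier}
If $5/3\le p<2$, then $d\le0.594\,\alpha/p$.
\end{lemma}

\begin{proof}
The harmonic function
$$
H(z)=2\operatorname{Re}\sum_{l\ge1}\widehat\psi_l\,\frac{z^l}{l}
$$
is a weak solution of the Neumann problem with datum $\psi$. We have $|\nabla H|=|h|$, where
$$
h(z)=2\sum_{k\ge0}\widehat\psi_{2k+1}z^{2k}.
$$
Using $U$ as a test function, and then H\"older's inequality and \eqref{eq:linear}, we find
$$
2=2\mean{\psi U}=\frac1\pi\int_D\nabla H\cdot\nabla U\,dx\le\|h\|_q\,(2\sigma)^{1/p}\le\frac{\|h\|_q}{\kappa}.
$$
Lemma \ref{lem.carleman} applies with $|h_0|^2=4|\widehat\psi_1|^2$ and $T=2d$, and gives
$$
2\kappa^2\le2|\widehat\psi_1|^2+0.483\,d.
$$
On the other hand,
$$
2|\widehat\psi_1|^2+d=\mean{\psi^2}\le\mean{|\psi|^q}^{2/q}=1.
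$$
Combining the two inequalities, we get
\begin{equation}\label{eq:d}
0.517\,d\le1-2\kappa^2.
\end{equation}

It remains to bound $\kappa$ from below. From the expansion
$$
\log|2\cos\theta|=\cos2\theta-\tfrac12\cos4\theta+\cdots
$$
we see that $\mean{2\cos^2\theta\,\log|\cos\theta|}=\frac12-\log2$. Jensen's inequality for the probability density $2\cos^2\theta$ yields
$$
2\kappa^p=\mean{2\cos^2\theta\,|\cos\theta|^{-\alpha}}\ge\exp\left(\alpha\left(\log2-\tfrac12\right)\right).
$$
Since $p=2-\alpha$, this is equivalent to $\log(2\kappa^2)\ge-(1-\log2)\,\alpha/p$. Therefore
$$
1-2\kappa^2\le(1-\log2)\,\frac\alpha p\le0.307\,\frac\alpha p.
$$
The lemma follows from \eqref{eq:d}, because $0.307/0.517<0.594$.
\end{proof}

\section{The isoperimetric inequality}\label{sec.main}

We can now compare the loss and the gain.

\begin{proof}[Proof of Theorem \ref{teo.1}]
By scaling we may assume that $P(\Omega)=2\pi$. Let $f$, $\rho$, $S$ and $S_0$ be as in Section \ref{sub.conf}, so that \eqref{eq:center} holds. For $\beta\in[0,2\pi]$ let
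$$
U_\beta(z)=U(e^{-i\beta}z),\qquad m(\beta)=\min_{c\in\mathbb{R}}\mean{|U_\beta-c|^p\rho},
$$
and denote by $\overline m$ the average of $m$ over $[0,2\pi]$. We take $v=U_\beta$ in \eqref{eq:test} and average in $\beta$. The average of $|\nabla U_\beta(re^{i\theta})|^p$ is $\sigma_p(D)g(r)/r$, which does not depend on $\theta$. Hence, by \eqref{eq:means},
\begin{equation}\label{eq:energy}
\frac{\sigma_p(\Omega)}{\sigma_p(D)}\,\overline m\le\int_0^1g(r)\mean{|f'(re^{i\theta})|^\alpha}dr\le S-\tau(S-S_0).
\end{equation}

Next we bound $\overline m$ from below. Lemma \ref{lem.const}, applied to the measure $\rho\,d\theta/2\pi$, gives
$$
m(\beta)\ge\mean{|U_\beta|^p\rho}-\frac{p}{2(p-1)}M^\alpha b(\beta)^2,\qquad b(\beta)\coloneqq\mean{\psi(\theta-\beta)\rho(\theta)}.
$$
The average of $\mean{|U_\beta|^p\rho}$ in $\beta$ is $\mean{|U|^p}\mean{\rho}=1$. Put $\eta=\sup_{l\ne0}|\widehat\rho_l|$. Since $\widehat\psi_l=0$ for even $l$ and $\widehat\rho_{\pm1}=0$, Parseval's identity shows that
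$$
\frac1{2\pi}\int_0^{2\pi}b(\beta)^2\,d\beta=\sum_{|l|\ge3}|\widehat\psi_l|^2|\widehat\rho_l|^2\le d\,\eta^2.
$$
By Lemmas \ref{lem.sup} and \ref{lem.fourier},
$$
1-\overline m\le\frac{1.481\cdot0.594}{2(p-1)}\,\alpha\,\eta^2\le\frac{0.44}{p-1}\,\alpha\,\eta^2.
$$
On the other hand, $1-\alpha=p-1$, and Lemma \ref{lem.gain} gives $\alpha(p-1)\eta^2\le1-S$. As $p-1\ge2/3$, we arrive at
\begin{equation}\label{eq:mass}
1-\overline m\le\frac{0.44}{(p-1)^2}\,(1-S)\le0.99\,(1-S).
\end{equation}

Let $m_0=1-0.99(1-S)$. Then $0<m_0\le1$, and $m_0\le\overline m$ by \eqref{eq:mass}. Since $S_0\le S\le1$ and $\tau\ge0.006$,
$$
m_0-\big(S-\tau(S-S_0)\big)=0.01\,(1-S)+\tau(S-S_0)\ge0.006\,(1-S_0).
$$
From \eqref{eq:energy} and \eqref{eq:S0} we conclude that
$$
\frac{\sigma_p(\Omega)}{\sigma_p(D)}\le1-\frac{0.006\,(1-S_0)}{m_0}\le1-0.003\,\alpha\,\delta(\Omega).
$$
This implies \eqref{eq:main}. The uniqueness of the maximizer follows because $\delta(\Omega)>0$ unless $\Omega$ is a disc.
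\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.1}]
The first inequality and its equality case follow from \eqref{eq:main} and $4\pi|\Omega|\le P(\Omega)^2$. For the second one we use Bonnesen's inequality,
$$
P(\Omega)^2-4\pi|\Omega|\ge\pi^2(R_\Omega-r_\Omega)^2,
$$
which holds for domains bounded by a rectifiable Jordan curve, see \cite{Os}. When $P(\Omega)=2\pi$ it reads $(R_\Omega-r_\Omega)^2\le4\,\delta(\Omega)$, and we apply \eqref{eq:main}.
\end{proof}

\section{The remaining exponents}\label{sec.rest}

To finish, we replace $U$ by a linear function. This gives up sharpness, but works for every $1<p<2$.

\begin{proof}[Proof of Theorem \ref{teo.2}]
Assume again that $P(\Omega)=2\pi$ and that \eqref{eq:center} holds. Let
$$
v_\beta(z)=\operatorname{Re}(e^{-i\beta}z),\qquad m(\beta)=\min_{c\in\mathbb{R}}\mean{|v_\beta-c|^p\rho}.
$$
By \eqref{eq:test} and Lemma \ref{lem.conf},
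$$
2\pi\,\sigma_p(\Omega)\,m(\beta)\le\int_D|f'|^\alpha\,dx\le\pi.
$$
Since $\mean{v_\beta\rho}=0$, we have $\mean{v_\beta^2\rho}=\mean{(v_\beta-c)v_\beta\rho}$ for every $c$, and therefore
$$
\mean{v_\beta^2\rho}\le m(\beta)^{1/p}\mean{|v_\beta|^q\rho}^{1/q}\le\big(2\sigma_p(\Omega)\big)^{-1/p}\mean{|v_\beta|^q\rho}^{1/q}.
$$
Averaging in $\beta$ and using the concavity of $t\mapsto t^{1/q}$, we get
$$
\frac12\le\big(2\sigma_p(\Omega)\big)^{-1/p}\mean{|\cos\theta|^q}^{1/q},
$$
that is, $\sigma_p(\Omega)\le\big(2\mean{|\cos\theta|^q}\big)^{p-1}$. Multiplying by $(2\pi)^{p-1}$ we obtain the result.
\end{proof}

\end{document}
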